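\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,geometry,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Unimodality for wrapped stable distributions and L\'evy processes on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
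\maketitle

\begin{abstract}
We prove that every wrapped stable distribution is unimodal, whatever its index, skewness and scale. This is a case of a circular analogue of Yamazato's theorem: an infinitely divisible distribution with L\'evy density $k(x)/|x|$ has a unimodal wrapping if $k$ is convex on each half-line. Monotonicity of $k$, which suffices on the line, does not suffice on the circle. The main step is to determine all L\'evy processes on the circle that stay unimodal from every Kato--Jones initial distribution. They are exactly those whose L\'evy density is a convex function of $\cot(x/2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A probability measure $\mu$ on the circle $\T=\R/2\pi\Z$ is {\it unimodal} if it can be written as
\begin{equation}\label{eq:unimodal}
\mu(dx)=\mu(\{a\})\delta_a+f(x)\,dx,
\end{equation}
where, for some $b\in[a,a+2\pi]$, the function $f$ is non-increasing on $(a,b)$ and non-decreasing on $(b,a+2\pi)$. The {\it wrapping} of a probability measure on $\R$ is its image under the quotient map $\R\to\T$. On the line, the unimodality of stable distributions was settled by Yamazato \cite{Yam}, who proved it for all selfdecomposable distributions. These are the infinitely divisible distributions whose L\'evy measure has the form
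\begin{equation}\label{eq:k}
\frac{k(x)}{|x|}\,dx
\end{equation}
with $k$ non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$ (see \cite[Corollary 15.11]{Sat}).

Wrapped stable distributions go back to L\'evy \cite{Lev} and Wintner \cite{Win}, and they serve as a model for skewed circular data \cite{Pew}. Their densities are the periodic fundamental solutions of the space-fractional diffusion equations. Yamazato's theorem does not apply to them, since wrapping superposes infinitely many translates of a density and can create new modes. The symmetric ones are known to be unimodal (see \cite{GJ}); indeed, they are mixtures of wrapped normal distributions with a common mode and a common antimode. This argument is lost with the symmetry, and we know of no proof in the literature for the skewed case. Thus we are led to the following problem.

\begin{problem}
Is every wrapped stable distribution unimodal? More generally, what is the counterpart of Yamazato's theorem on the circle?
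\end{problem}

Our answer is as follows (see Theorem \ref{thm:wrap}, Theorem \ref{thm:stable} and Proposition \ref{prop:counter} in Section \ref{sec:wrap}).

\begin{theorem}\label{intro1}
\begin{enumerate}[\rm(1)]
\item Let $\rho$ be an infinitely divisible distribution on $\R$ with L\'evy measure \eqref{eq:k}, where $k$ is convex on $(-\infty,0)$ and on $(0,\infty)$. Then the wrapping of $\rho$ is unimodal.
\item Every non-degenerate wrapped stable distribution has a smooth density with exactly two critical points, a maximum and a minimum.
\item There is a symmetric selfdecomposable distribution whose wrapping is not unimodal.
\end{enumerate}
\end{theorem}

Part (1) covers every twice selfdecomposable distribution. Hence, in Urbanik's decreasing sequence of classes $L_0\supset L_1\supset\cdots$, which starts from the selfdecomposable distributions, unimodality on the circle fails for $L_0$ and holds from $L_1$ on.

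We deduce (1) and (2) from a result that is intrinsic to the circle and gives a necessary and sufficient condition. A {\it Kato--Jones distribution} \cite{KJ} is a probability measure on $\T$ with a density of the form
\begin{equation}\label{eq:KJ}
\frac{1}{2\pi}\left(1+2\re\frac{ue^{-\ii x}}{1-we^{-\ii x}}\right),\qquad u,w\in\C,\quad |w|<1.
\end{equation}
These distributions are unimodal. The cases $u=w$ and $w=0$ are the wrapped Cauchy and the cardioid distributions.

\begin{theorem}\label{intro2}
Let $\mu_t$ be the distribution at time $t$ of a L\'evy process on $\T$ started at $0$, and let $\nu$ be its L\'evy measure, viewed on $(0,2\pi)$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\lambda*\mu_t$ is unimodal for every $t>0$ and every Kato--Jones distribution $\lambda$.
\item $\nu(dx)=h(\cot(x/2))\,dx$ for some convex function $h\colon\R\to[0,\infty)$.
\end{enumerate}
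If they hold, then $\mu_t$ itself is unimodal for every $t>0$.
\end{theorem}

This is contained in Theorem \ref{thm:main}. The link between unimodality on the circle and conformal maps onto convex domains is due to P\'olya and Schoenberg \cite{PS}. Their conjecture that such maps are closed under the Hadamard product was proved by Ruscheweyh and Sheil-Small \cite{RS}, and this is the one deep result that we use. Our contribution is to compute the infinitesimal generators of this semigroup of maps, in the spirit of Loewner's work on totally positive matrices \cite{Loe}. The outcome is a linear condition: an exponent $\psi$ generates convex maps exactly when a certain second order difference of $\psi$ is again an exponent (Proposition \ref{prop:criterion}). The closest earlier results known to us are Lewis's theorem on the polylogarithms \cite{Lew}, which is a limiting case of ours, and Kwa\'snicki's factorization of bell-shaped densities \cite{Kwa}, which offers a second route to unimodality when $k$ is completely monotone. We discuss them in Remarks \ref{rem:Lewis} and \ref{rem:bell}.

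Section \ref{sec:general} concerns other initial distributions. We show that the class of initial distributions in Theorem \ref{intro2} cannot be enlarged to all unimodal ones, and we determine the initial distributions from which a wrapped selfdecomposable process becomes unimodal in large time.

\section{Preliminaries}

\subsection{L\'evy processes on the circle}\label{sec:Levy}
For a probability measure $\mu$ on $\T$ we write $e_n(x)=e^{\ii nx}$ and $\widehat\mu(n)=\int_\T e_n\,d\mu$, $n\in\Z$. A {\it convolution semigroup} is a family $(\mu_t)_{t>0}$ of probability measures such that $\mu_s*\mu_t=\mu_{s+t}$ and $\mu_t\to\delta_0$ weakly as $t\to0$. Then $\widehat\mu_t(n)=e^{-t\psi(n)}$, and a function $\psi\colon\Z\to\C$ arising in this way is called an {\it exponent}. By Schoenberg's theorem \cite[Sections 7 and 8]{BF}, $\psi$ is an exponent if and only if $\psi(0)=0$, $\psi(-n)=\overline{\psi(n)}$ and
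\begin{equation}\label{eq:negdef}
\sum_{j,l}c_j\overline{c_l}\,\psi(j-l)\le0
\end{equation}
for every finitely supported complex sequence $(c_j)$ with $\sum_jc_j=0$.

By the L\'evy--Khintchine formula on $\T$ \cite{Hun}, the {\it generating functional}
\begin{equation}
A\varphi:=\lim_{t\to0}\frac1t\int_\T(\varphi(x)-\varphi(0))\,d\mu_t(x),\qquad \varphi\in C^\infty(\T),
\end{equation}
exists and has the form
\begin{equation}\label{eq:LK}
A\varphi=\gamma\varphi'(0)+\frac v2\varphi''(0)+\int_{(0,2\pi)}\bigl(\varphi(x)-\varphi(0)-\varphi'(0)\sin x\bigr)\,d\nu(x).
\end{equation}
Here $\gamma\in\R$, $v\ge0$, and the {\it L\'evy measure} $\nu$ satisfies $\int(1-\cos x)\,d\nu(x)<\infty$. In particular $Ae_n=-\psi(n)$, and $\mu_t/t\to\nu$ vaguely on $(0,2\pi)$.

If $\rho$ is infinitely divisible on $\R$ with L\'evy measure \eqref{eq:k}, then the wrappings of $\rho^{*t}$ form a convolution semigroup on $\T$. By \cite[Corollary 8.9]{Sat}, its L\'evy measure has the density
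\begin{equation}\label{eq:wrappedLevy}
\sum_{j\in\Z}\frac{k(x+2\pi j)}{|x+2\pi j|},\qquad 0<x<2\pi.
\end{equation}

\subsection{Convex univalent functions}
Let $\K$ be the set of analytic functions $G(z)=z+a_2z^2+\cdots$ that map the unit disc one-to-one onto a convex domain. The following facts can be found in \cite[Chapter 2]{Dur}. The set $\K$ is compact for locally uniform convergence, and hence it is closed under coefficientwise limits. An analytic function $G(z)=z+a_2z^2+\cdots$ on the disc belongs to $\K$ if and only if $G'$ has no zeros and
\begin{equation}\label{eq:Study}
\re\left(1+\frac{zG''(z)}{G'(z)}\right)>0,\qquad |z|<1.
\end{equation}
By the Herglotz representation, this is equivalent to
\begin{equation}\label{eq:Herglotz}
G'(z)=\exp\left(-2\int_\T\log(1-ze^{\ii x})\,d\sigma(x)\right)=\exp\left(2\sum_{n=1}^\infty\frac{\widehat\sigma(n)}{n}z^n\right)
\end{equation}
for some probability measure $\sigma$ on $\T$. In particular $|G'|\ge1/4$.

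\begin{theorem}[Ruscheweyh and Sheil-Small \cite{RS}]\label{thm:RS}
If $\sum_{n\ge1}a_nz^n$ and $\sum_{n\ge1}b_nz^n$ belong to $\K$, then so does $\sum_{n\ge1}a_nb_nz^n$.
\end{theorem}

\subsection{Elementary properties of unimodal distributions}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm(1)]
\item\label{b1} A weak limit of unimodal distributions on $\T$ is unimodal.
\item\label{b2} If $\mu$ is unimodal and $I_1,I_2,I_3,I_4$ are disjoint closed arcs of the same positive length, in cyclic order, then
\begin{equation}
\min\{\mu(I_1),\mu(I_3)\}\le\max\{\mu(I_2),\mu(I_4)\}.
\end{equation}
\item\label{b3} If $\mu$ is unimodal and $\widehat\mu(1)=0$, then $\mu$ is the uniform distribution.
\item\label{b4} If $\mu$ is unimodal and has a non-constant real analytic density, then this density takes each value at most twice.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mu_j\to\mu$, where $\mu_j$ has the data $a_j,b_j,f_j$ in \eqref{eq:unimodal}. Passing to a subsequence, we may assume that $a_j\to a$ and $b_j\to b$. By monotonicity, $f_j\le1/\delta$ on $(a_j+\delta,a_j+2\pi-\delta)\setminus\{b_j\}$ for every $\delta>0$. By Helly's theorem, a further subsequence converges almost everywhere to a function $f$ that is non-increasing on $(a,b)$ and non-decreasing on $(b,a+2\pi)$. Bounded convergence shows that $\mu=f(x)\,dx$ on $\T\setminus\{a\}$.

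(2) For every $c>0$, the set $U_c:=\{a\}\cup\{x\ne b:f(x)>c\}$ is an arc. If the inequality fails, choose $c$ so that $c|I_1|$ lies strictly between its two sides. Then $U_c$ meets both $I_1$ and $I_3$, so it contains $I_2$ or $I_4$. That arc has mass at least $c|I_1|$, a contradiction.

(3) Let $m$ be the uniform distribution. Let $x_0$ and $2\delta\in[0,2\pi]$ be the midpoint and the length of $U_{1/(2\pi)}$, and set $q(x):=\cos(x-x_0)-\cos\delta$. Then $q\,d(\mu-m)$ is a non-negative measure, and its total mass is zero since $\widehat\mu(1)=0$. Hence $\mu=m$ outside the zeros of $q$, of which there are at most two. Both measures have mass one, so $\mu=m$.

(4) The density is monotone on each of two complementary arcs, and strictly so by analyticity.
\end{proof}

Counting the solutions of a level equation, as in \eqref{b4}, is a standard way of handling unimodality on the line; see \cite{HT} and \cite[Lemma 2.2]{HU}.

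\section{L\'evy processes on the circle with initial distribution}

\subsection{Distributions of convex type}
For a probability measure $\mu$ on $\T$ we set
\begin{equation}
F_\mu(z):=\sum_{n=1}^\infty\widehat\mu(n)z^n,\qquad |z|<1.
\end{equation}

\begin{definition}
A probability measure $\mu$ on $\T$ is of {\it convex type} if $F_\mu=\widehat\mu(1)G$ for some $G\in\K$.
\end{definition}

\begin{example}\label{ex:KJ}
The uniform distribution has $F_\mu=0$, so it is of convex type. The Kato--Jones distribution $\lambda$ with density \eqref{eq:KJ} has $F_\lambda(z)=uz/(1-wz)$, so it is of convex type as well. Note that \eqref{eq:KJ} is a probability density whenever $|u|\le(1-|w|)/2$. If $w=r\in(0,1)$, then for any probability measure $\mu$ the density of $\lambda*\mu$ is
\begin{equation}\label{eq:KJconv}
\frac1{2\pi}\left(1+\frac2r\re\bigl(uF_\mu(re^{-\ii x})\bigr)\right).
\end{equation}
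\end{example}

\begin{lemma}\label{lem:convex}
\begin{enumerate}[\rm(1)]
\item\label{c1} The class of distributions of convex type is closed under convolution.
\item\label{c2} Every distribution of convex type is unimodal.
\item\label{c3} $\mu$ is of convex type if and only if $\lambda*\mu$ is unimodal for every Kato--Jones distribution $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Theorem \ref{thm:RS}.

(2) We may assume that $\widehat\mu(1)\ne0$. Let $f_r$ be the density \eqref{eq:KJconv} with $u=r$. Then
\begin{equation}\label{eq:derivative}
f_r'(x)=\frac1\pi\im\bigl(zF_\mu'(z)\bigr),\qquad z=re^{-\ii x}.
\end{equation}
By \eqref{eq:Study}, the argument of $zF_\mu'(z)$ is strictly decreasing in $x$, and it decreases by $2\pi$ over one period. Hence $f_r'$ has exactly two zeros on $\T$, and $f_r(x)\,dx$ is unimodal. Now let $r\to1$ and apply Lemma \ref{lem:basic} \eqref{b1}.

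(3) The ``only if'' part follows from (1), (2) and Example \ref{ex:KJ}. Conversely, suppose that every $\lambda*\mu$ is unimodal. If $\widehat\mu(1)=0$, then $f_r$ is constant by Lemma \ref{lem:basic} \eqref{b3}, so $F_\mu=0$.

Otherwise fix $r\in(0,1)$. In \eqref{eq:KJconv} the argument of $u$ is arbitrary, provided that $|u|$ is small. Therefore, by Lemma \ref{lem:basic} \eqref{b4}, each straight line contains $F_\mu(z)$ for at most two points $z$ of the circle $|z|=r$. If two points of this circle had the same image, then a line through that image and the image of any third point would violate this property. Thus $F_\mu$ maps the circle one-to-one onto a Jordan curve. By the argument principle, it maps $\{|z|<r\}$ one-to-one onto the interior of the curve. This interior is convex, since otherwise some line would meet the curve at three points. Letting $r\to1$, we obtain $F_\mu/\widehat\mu(1)\in\K$.
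\end{proof}

\subsection{A criterion in terms of the exponent}
Let $(\mu_t)$ be a convolution semigroup with exponent $\psi$. We define
\begin{equation}\label{eq:chi}
\chi(n):=\frac n2\Bigl[(n+1)\psi(n+1)-2n\psi(n)+(n-1)\psi(n-1)\Bigr],\qquad n\in\Z.
\end{equation}
Then $\chi(0)=0$ and $\chi(-n)=\overline{\chi(n)}$. Comparing coefficients gives the identity
\begin{equation}\label{eq:series}
(1-z)^2\sum_{n=1}^\infty n\bigl(\psi(n)-\psi(1)\bigr)z^{n-1}=2\sum_{n=1}^\infty\frac{\chi(n)}{n}z^n.
\end{equation}

\begin{proposition}\label{prop:criterion}
The distribution $\mu_t$ is of convex type for every $t>0$ if and only if $\chi$ is an exponent.
\end{proposition}

\begin{proof}
Set
\begin{equation}
G_t(z):=\frac{F_{\mu_t}(z)}{\widehat\mu_t(1)}=\sum_{n=1}^\infty e^{-t(\psi(n)-\psi(1))}z^n.
\end{equation}
All expansions in $s$ below are understood coefficientwise.

Suppose that $\chi$ is an exponent. By \eqref{eq:Herglotz}, for each $s\ge0$ there is a function $H_s(z)=\sum_{n\ge1}a_n(s)z^n$ in $\K$ such that
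\begin{equation}
H_s'(z)=\exp\left(2\sum_{n=1}^\infty\frac{e^{-s\chi(n)}}{n}z^n\right).
\end{equation}
Each $a_n(s)$ is a polynomial in $e^{-s\chi(1)},\dots,e^{-s\chi(n-1)}$, and so it is smooth in $s$. As $s\to0$,
\begin{equation}
H_s'(z)=\frac1{(1-z)^2}\left(1-2s\sum_{n=1}^\infty\frac{\chi(n)}nz^n\right)+O(s^2).
\end{equation}
By \eqref{eq:series}, this says that
\begin{equation}
a_n(s)=1-s\bigl(\psi(n)-\psi(1)\bigr)+O(s^2).
\end{equation}
By Theorem \ref{thm:RS}, the function $\sum_{n\ge1}a_n(t/N)^Nz^n$ belongs to $\K$ for every positive integer $N$. It converges coefficientwise to $G_t$ as $N\to\infty$. Hence $G_t\in\K$.

Conversely, suppose that $G_s\in\K$ for all $s>0$, and let $\sigma_s$ be the probability measure associated with $G_s$ by \eqref{eq:Herglotz}. By \eqref{eq:series},
\begin{equation}
\log G_s'(z)=-2\log(1-z)-2s\sum_{n=1}^\infty\frac{\chi(n)}nz^n+O(s^2).
\end{equation}
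Therefore $\widehat\sigma_s(n)=1-s\chi(n)+O(s^2)$ for $n\ge1$, and by conjugation for all $n\in\Z$. The Fourier coefficients of $(\sigma_{t/N})^{*N}$ thus converge to $e^{-t\chi(n)}$. Since $\T$ is compact, these limits are the Fourier coefficients of a probability measure. Hence $\chi$ is an exponent.
\end{proof}

\begin{example}
For Brownian motion, $\psi(n)=n^2/2$ and $\chi=3\psi$. For the wrapped Cauchy process, $\psi(n)=|n|$ and $\chi=\psi$. The L\'evy density of the latter process is $(1+\cot^2(x/2))/(4\pi)$.
\end{example}

\subsection{A criterion in terms of the L\'evy measure}
We can now prove Theorem \ref{intro2}.

\begin{theorem}\label{thm:main}
Let $(\mu_t)$ be a convolution semigroup on $\T$ with L\'evy measure $\nu$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\lambda*\mu_t$ is unimodal for every $t>0$ and every Kato--Jones distribution $\lambda$.
\item $\nu(dx)=h(\cot(x/2))\,dx$ for some convex function $h\colon\R\to[0,\infty)$.
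\item $\mu_t$ is of convex type for every $t>0$.
\end{enumerate}
If they hold, then $\mu_t$ is unimodal for every $t>0$, and so is $\lambda*\mu_t$ for every $\lambda$ of convex type.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:convex} and Proposition \ref{prop:criterion}, it remains to show that (2) holds if and only if $\chi$ is an exponent. Consider the differential operator
\begin{equation}
\D\varphi:=\bigl((1-\cos x)\varphi'\bigr)',\qquad\varphi\in C^\infty(\T).
\end{equation}
A direct computation gives
\begin{equation}
\D e_n=\frac n2\bigl[(n+1)e_{n+1}-2ne_n+(n-1)e_{n-1}\bigr].
\end{equation}
Hence, if $A$ is the generating functional of $(\mu_t)$, then
\begin{equation}\label{eq:AD}
A(\D e_n)=-\chi(n),\qquad n\in\Z.
\end{equation}
We use the variable $y=\cot(x/2)$, which runs over $\R$ as $x$ runs over $(0,2\pi)$. It satisfies
\begin{equation}\label{eq:y}
1-\cos x=\frac2{1+y^2},\qquad\frac d{dy}=-(1-\cos x)\frac d{dx}.
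\end{equation}
Writing $\Phi(y)=\varphi(x)$, we thus have
\begin{equation}\label{eq:Phi}
\Phi''(y)=(1-\cos x)\,\D\varphi(x).
\end{equation}

Suppose that $\chi$ is an exponent, and let $B$ be its generating functional. By \eqref{eq:AD}, $B\varphi=A(\D\varphi)$ for trigonometric polynomials $\varphi$. Both sides are continuous in the $C^4$ norm by \eqref{eq:LK}, so they agree on $C^\infty(\T)$. Let $\widetilde\nu$ be the image of $(1-\cos x)^{-1}\nu(dx)$ under $x\mapsto y$. For every non-negative $\Phi\in C_c^\infty(\R)$, the corresponding $\varphi$ vanishes near $0$, and so
\begin{equation}
\int_\R\Phi''\,d\widetilde\nu=\int_{(0,2\pi)}\D\varphi\,d\nu=B\varphi\ge0.
\end{equation}
Thus the second distributional derivative of $\widetilde\nu$ is non-negative, and $\widetilde\nu(dy)=h(y)\,dy$ with $h$ convex and non-negative. By \eqref{eq:y}, this is (2).

Conversely, assume (2). The condition $\int(1-\cos x)\,d\nu<\infty$ becomes
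\begin{equation}\label{eq:hint}
\int_\R\frac{h(y)}{(1+y^2)^2}\,dy<\infty.
\end{equation}
Let $(c_j)$ be finitely supported with $\sum_jc_j=0$, and put $\varphi:=|\sum_jc_je_j|^2$. Then $\varphi\ge0$, $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)\ge0$. Near $0$ we have $\D\varphi(x)=\frac32\varphi''(0)x^2+O(|x|^3)$. From \eqref{eq:LK}, \eqref{eq:AD}, \eqref{eq:y} and \eqref{eq:Phi} we obtain
\begin{equation}\label{eq:form}
-\sum_{j,l}c_j\overline{c_l}\,\chi(j-l)=A(\D\varphi)=\frac{3v}2\varphi''(0)+\int_\R\Phi''(y)h(y)\,dy.
\end{equation}
Moreover, \eqref{eq:y} and \eqref{eq:Phi} show that $\Phi^{(p)}(y)=O(|y|^{-2-p})$ as $|y|\to\infty$, for $p=0,1,2$. Take a non-negative $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $\Phi_R(y):=\eta(y/R)\Phi(y)$. Since $h$ is convex and $\Phi_R\ge0$, we have $\int\Phi_R''h\,dy\ge0$. Also $|\Phi_R''(y)|\le C(1+y^2)^{-2}$ with $C$ independent of $R\ge1$. By \eqref{eq:hint} and dominated convergence, the integral in \eqref{eq:form} is non-negative. Hence $\chi$ satisfies \eqref{eq:negdef} and is an exponent.
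\end{proof}

\section{Wrapped selfdecomposable distributions}\label{sec:wrap}

\subsection{Failure of Yamazato's theorem on the circle}
We begin with part (3) of Theorem \ref{intro1}.

\begin{proposition}\label{prop:counter}
Let $\rho$ be the symmetric infinitely divisible distribution with no Gaussian part and with $k=1_{[-3\pi/2,\,3\pi/2]}$ in \eqref{eq:k}. Then $\rho^{*t}$ is selfdecomposable for every $t>0$, but its wrapping $\mu_t$ is not unimodal for all sufficiently small $t>0$.
\end{proposition}

\begin{proof}
Selfdecomposability follows from the form of $tk$. The density \eqref{eq:wrappedLevy} is
\begin{equation}
g(x)=\frac1x1_{(0,3\pi/2]}(x)+\frac1{2\pi-x}1_{[\pi/2,2\pi)}(x).
\end{equation}
It satisfies
\begin{equation}
g\Bigl(\frac\pi2-\Bigr)=g(\pi)=\frac2\pi<\frac8{3\pi}=g\Bigl(\frac\pi2+\Bigr).
\end{equation}
Consider the arcs
\begin{equation}
I_1=[-\epsilon,\epsilon],\quad I_2=\Bigl[\frac\pi2-3\epsilon,\frac\pi2-\epsilon\Bigr],\quad I_3=\Bigl[\frac\pi2+\epsilon,\frac\pi2+3\epsilon\Bigr],\quad I_4=[\pi-\epsilon,\pi+\epsilon].
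\end{equation}
For small $\epsilon>0$ we have $\nu(I_3)>\max\{\nu(I_2),\nu(I_4)\}$. As $t\to0$, we have $\mu_t(I_1)\to1$ and $\mu_t(I_j)/t\to\nu(I_j)$ for $j=2,3,4$. Therefore the inequality in Lemma \ref{lem:basic} \eqref{b2} fails for small $t$.
\end{proof}

\subsection{Convex $k$-functions}
To verify the condition of Theorem \ref{thm:main} for a wrapped process, we need the following lemma.

\begin{lemma}\label{lem:sinc}
For every integer $N\ge0$, the function
\begin{equation}
S_N(s):=\frac{\sin^2\pi s}{\pi^2}\sum_{0\le j<N}\frac1{(s+j)^2}
\end{equation}
is non-increasing on $(0,1)$.
\end{lemma}

\begin{proof}
For $1\le N\le\infty$ we have
\begin{equation}\label{eq:logder}
\frac{S_N'(s)}{2S_N(s)}=\pi\cot\pi s-M_N(s),\qquad M_N(s):=\frac{\sum_{0\le j<N}(s+j)^{-3}}{\sum_{0\le j<N}(s+j)^{-2}}.
\end{equation}
This is negative for $s\ge1/2$. The partial fraction expansion of $\pi^2/\sin^2\pi s$ gives
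\begin{equation}
S_\infty(s)=1-\frac{\sin^2\pi s}{\pi^2}\sum_{j=1}^\infty\frac1{(j-s)^2},
\end{equation}
which is decreasing on $(0,1/2)$. Hence $\pi\cot\pi s\le M_\infty(s)$ there. Finally, $M_N(s)$ is a weighted mean of the first $N$ terms of the decreasing sequence $1/(s+j)$, so $M_\infty(s)\le M_N(s)$. Thus \eqref{eq:logder} is non-positive on $(0,1/2)$ as well.
\end{proof}

\begin{theorem}\label{thm:wrap}
Let $\rho$ be an infinitely divisible distribution on $\R$, with arbitrary drift and Gaussian part, whose L\'evy measure is \eqref{eq:k} with $k$ convex on $(-\infty,0)$ and on $(0,\infty)$. Then the wrapping of $\rho$ is of convex type. In particular, it is unimodal.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that \eqref{eq:wrappedLevy} is a convex function of $y=\cot(x/2)$. The two half-lines contribute additively, and the reflection $x\mapsto2\pi-x$ exchanges their roles while changing $y$ into $-y$. We may therefore assume that $k$ vanishes on $(-\infty,0)$.

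Since $k$ is convex and non-negative and $\int_1^\infty k(x)x^{-1}dx<\infty$, it decreases to $0$ at infinity. Hence $k(x)=\int_{(0,\infty)}(L-x)_+\,k''(dL)$ with a non-negative measure $k''$. In other words,
\begin{equation}
\frac{k(x)}x=\int_{(0,\infty)}\left(\frac1x-\frac1L\right)_+L\,k''(dL),\qquad x>0.
\end{equation}
The series \eqref{eq:wrappedLevy} converges at each point, because $k(x)/x$ is non-increasing and integrable at infinity. By Tonelli's theorem it is a positive mixture of the functions
\begin{equation}
g_L(x):=\sum_{j=0}^\infty\left(\frac1{x+2\pi j}-\frac1L\right)_+,\qquad 0<x<2\pi,
\end{equation}
so it is enough to treat $g_L$.

This function is continuous and piecewise smooth. Let $N(x)$ be the number of integers $j\ge0$ with $x+2\pi j<L$. By \eqref{eq:y}, at all but at most one point,
\begin{equation}
\frac{dg_L}{dy}=(1-\cos x)\sum_{0\le j<N(x)}\frac1{(x+2\pi j)^2}=\frac12S_{N(x)}\Bigl(\frac x{2\pi}\Bigr).
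\end{equation}
Now $N(x)$ is non-increasing in $x$, and $S_N$ is non-decreasing in $N$. Together with Lemma \ref{lem:sinc}, this shows that $dg_L/dy$ is non-increasing in $x$, that is, non-decreasing in $y$. Hence $g_L$ is convex in $y$.
\end{proof}

The hypothesis on $k$ is invariant under dilations, so the conclusion holds for wrapping with any period.

\begin{example}
\begin{enumerate}[\rm(1)]
\item A selfdecomposable distribution is twice selfdecomposable, that is, it belongs to Urbanik's class $L_1$, if and only if the non-increasing functions $s\mapsto k(\pm e^s)$ are convex \cite{Sat80}. Since the logarithm is concave, $k$ is then convex on each half-line, and Theorem \ref{thm:wrap} applies.
\item Thorin's class consists of the distributions for which $x\mapsto k(\pm x)$ are completely monotone on $(0,\infty)$. It contains the stable, gamma, log-normal, Pareto, logistic, Gumbel and generalized hyperbolic distributions (see \cite{Bon}). All of these, and all their convolutions, have unimodal wrappings.
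\end{enumerate}
\end{example}

\begin{remark}\label{rem:Lewis}
For the gamma distribution with shape $s>0$ and rate $\beta>0$, Theorem \ref{thm:wrap} says that
\begin{equation}
\sum_{n=1}^\infty\left(\frac{\beta-\ii}{\beta-\ii n}\right)^sz^n\in\K.
\end{equation}
Letting $\beta\to0$, we recover the theorem of Lewis \cite{Lew} that $\sum_{n\ge1}n^{-s}z^n\in\K$.
\end{remark}

\begin{remark}\label{rem:bell}
For Thorin's class, and so for stable distributions, unimodality of the wrapping can also be approached through Kwa\'snicki's work \cite{Kwa}, although we have not seen this recorded. He factors such a distribution into a P\'olya frequency function and a measure whose density is completely monotone on either side of one point. The wrapping of the second factor is unimodal, and that of the first is cyclic variation diminishing in the sense of \cite{MSW}. This factorization requires a completely monotone L\'evy density, so it does not reach general convex $k$ or the class $L_1$. We make no use of it.
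\end{remark}

\subsection{Stable distributions}

\begin{theorem}\label{thm:stable}
Let $\rho$ be a non-degenerate stable distribution on $\R$, with any index $\alpha\in(0,2]$ and any skewness, scale and location. Then its wrapping $\mu$ has a smooth density $f$, and $f'$ has exactly two zeros on $\T$.
\end{theorem}

\begin{proof}
Here $k(x)=c_\pm|x|^{-\alpha}$ for $\pm x>0$, with $c_\pm\ge0$ (and $c_\pm=0$ if $\alpha=2$). By Theorem \ref{thm:wrap}, $\mu$ is of convex type. Since $|\widehat\mu(n)|=e^{-c|n|^\alpha}$ for some $c>0$, the density $f$ is smooth and non-constant, and $F_\mu$ extends smoothly to the closed disc. By \eqref{eq:Herglotz}, $|F_\mu'|\ge|\widehat\mu(1)|/4$ there.

Thus \eqref{eq:derivative} holds with $r=1$, and the argument of $zF_\mu'(z)$ is a continuous non-increasing function of $x$ that decreases by $2\pi$ over one period. The zero set of $f'$ therefore consists of two closed arcs. To see that they are single points, it suffices to show that $f$ is real analytic outside at most one point of $\T$.

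If $\alpha\ge1$, this follows from the exponential decay of $\widehat\mu(n)$. If $\alpha<1$, we may translate $\rho$ so that it is strictly stable. Its density then has the form
\begin{equation}
p(\pm x)=\frac1xE_\pm(x^{-\alpha}),\qquad x>0,
\end{equation}
where $E_\pm$ are entire functions vanishing at $0$ \cite[Section XVII.6, Lemma 1]{Fel}. Each term of $f(x)=\sum_{j\in\Z}p(x+2\pi j)$ extends analytically to the strip $0<\re x<2\pi$, and the terms are $O(|j|^{-1-\alpha})$ locally uniformly there. Hence $f$ is real analytic on $(0,2\pi)$.
\end{proof}

\section{General initial distributions}\label{sec:general}

\subsection{Unimodal initial distributions}
Some restriction on the initial distribution is needed in Theorem \ref{thm:main}, even for the wrapped Cauchy process.

\begin{proposition}
Let $(\mu_t)$ be a convolution semigroup on $\T$. If $\lambda*\mu_t$ is unimodal for every $t>0$ and every unimodal $\lambda$, then the L\'evy measure $\nu$ is a constant multiple of Lebesgue measure.
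\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, $\nu$ has a continuous density $g$ on $(0,2\pi)$. Suppose that $g$ is not constant. After a reflection if necessary, there are points $0<x_2<x_3<\beta<x_4<2\pi$ with $g(x_2)<g(x_3)$. Take disjoint closed arcs $I_1,\dots,I_4$ of the same small length, centered at $0,x_2,x_3,x_4$ and not containing $\beta$, such that $\nu(I_2)<\nu(I_3)$.

Let $\omega$ be the uniform distribution on $[0,\beta]$. Then $\lambda_t:=(1-\sqrt t)\delta_0+\sqrt t\,\omega$ is unimodal for $0<t<1$. For $j=2,3,4$, the function $x\mapsto\omega(I_j-x)$ is constant near $0$, so $(\omega*\mu_t)(I_j)=\omega(I_j)+O(t)$. Therefore
\begin{equation}
(\lambda_t*\mu_t)(I_j)=\sqrt t\,\omega(I_j)+t\nu(I_j)+o(t),\qquad j=2,3,4,
\end{equation}
while $(\lambda_t*\mu_t)(I_1)\to1$ as $t\to0$. Since $\omega(I_2)=\omega(I_3)>0=\omega(I_4)$, this contradicts Lemma \ref{lem:basic} \eqref{b2} for small $t$.
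\end{proof}

\subsection{Large time unimodality}
The extra modes in Proposition \ref{prop:counter} disappear in large time. More precisely, we have the following dichotomy.

\begin{theorem}
Let $\rho$ be a non-degenerate selfdecomposable distribution, let $\mu_t$ be the wrapping of $\rho^{*t}$, and let $\psi$ be the exponent of $(\mu_t)$. Then
\begin{equation}
\kappa:=\inf_{n\ge2}\frac{\re\psi(n)-\re\psi(1)}{\log n}>0.
\end{equation}
Moreover, let $\lambda$ be a non-uniform probability measure on $\T$.
\begin{enumerate}[\rm(1)]
\item If $\widehat\lambda(1)\ne0$, then $\lambda*\mu_t$ is unimodal for all $t\ge\kappa^{-1}\bigl(4-\log_2|\widehat\lambda(1)|\bigr)$.
\item If $\widehat\lambda(1)=0$, then $\lambda*\mu_t$ is not unimodal for any $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be the Gaussian variance of $\rho$, and let $\Pi$ be the measure on $(0,\infty)$ such that $\Pi((x,\infty))=k(x)+k(-x)$ for almost every $x>0$. They do not both vanish. By Tonelli's theorem,
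\begin{equation}
\re\psi(n)-\re\psi(1)=\frac v2(n^2-1)+\int_{(0,\infty)}\int_1^n\frac{1-\cos sL}{s}\,ds\,d\Pi(L).
\end{equation}
This is positive for each $n\ge2$. For fixed $L$, the inner integral is asymptotic to $\log n$ as $n\to\infty$. Fatou's lemma then gives $\kappa>0$.

(1) Normalize $F_{\lambda*\mu_t}$ as $G(z)=z+\sum_{n\ge2}a_nz^n$. Then $|a_n|\le n^{-\kappa t}/|\widehat\lambda(1)|$. For $t$ as in the statement we have $\kappa t\ge4$ and
\begin{equation}
\sum_{n=2}^\infty n^2|a_n|\le\frac{2^{4-\kappa t}}{|\widehat\lambda(1)|}\sum_{n=2}^\infty\frac1{n^2}<1.
\end{equation}
Consequently, in the unit disc,
\begin{equation}
|zG''(z)|\le\sum_{n\ge2}n(n-1)|a_n|<1-\sum_{n\ge2}n|a_n|\le|G'(z)|.
\end{equation}
Thus \eqref{eq:Study} holds, and Lemma \ref{lem:convex} \eqref{c2} applies.

(2) The measure $\lambda*\mu_t$ is not uniform, because $\widehat\mu_t$ has no zeros. Its first Fourier coefficient vanishes, so Lemma \ref{lem:basic} \eqref{b3} shows that it is not unimodal.
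\end{proof}

For a stable distribution with $\re\psi(n)=c|n|^\alpha$, we have $\kappa\ge c\alpha$.

Theorem \ref{thm:main} gives a necessary and sufficient condition when all Kato--Jones initial distributions are allowed. For the single initial distribution $\delta_0$, we have proved only that the condition is sufficient.

\begin{problem}
Characterize the convolution semigroups $(\mu_t)$ on $\T$ such that $\mu_t$ is unimodal for every $t>0$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BF} C. Berg and G. Forst, {\it Potential Theory on Locally Compact Abelian Groups}, Springer, 1975.

\bibitem{Bon} L. Bondesson, {\it Generalized Gamma Convolutions and Related Classes of Distributions and Densities}, Lecture Notes in Statistics 76, Springer, 1992.

\bibitem{Dur} P. L. Duren, {\it Univalent Functions}, Springer, 1983.

\bibitem{Fel} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.\ II, 2nd ed., Wiley, 1971.

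\bibitem{GJ} R. Gatto and S. R. Jammalamadaka, Inference for wrapped symmetric $\alpha$-stable circular models, Sankhy\=a 65 (2003), 333--355.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, On the free gamma distributions, Indiana Univ.\ Math.\ J. 63 (2014), 1159--1194.

\bibitem{HU} T. Hasebe and Y. Ueda, Large time unimodality for classical and free Brownian motions with initial distributions, arXiv:1710.08240.

\bibitem{Hun} G. A. Hunt, Semi-groups of measures on Lie groups, Trans.\ Amer.\ Math.\ Soc.\ 81 (1956), 264--293.

\bibitem{KJ} S. Kato and M. C. Jones, A tractable and interpretable four-parameter family of unimodal distributions on the circle, Biometrika 102 (2015), 181--190.

\bibitem{Kwa} M. Kwa\'snicki, A new class of bell-shaped functions, Trans.\ Amer.\ Math.\ Soc.\ 373 (2020), 2255--2280.

\bibitem{Lev} P. L\'evy, L'addition des variables al\'eatoires d\'efinies sur une circonf\'erence, Bull.\ Soc.\ Math.\ France 67 (1939), 1--41.

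\bibitem{Lew} J. L. Lewis, Convexity of a certain series, J. London Math.\ Soc.\ (2) 27 (1983), 435--446.

\bibitem{Loe} C. Loewner, On totally positive matrices, Math.\ Z. 63 (1955), 338--340.

\bibitem{MSW} J. C. Mairhuber, I. J. Schoenberg and R. E. Williamson, On variation diminishing transformations on the circle, Rend.\ Circ.\ Mat.\ Palermo (2) 8 (1959), 241--270.

\bibitem{Pew} A. Pewsey, The wrapped stable family of distributions as a flexible model for circular data, Comput.\ Statist.\ Data Anal.\ 52 (2008), 1516--1523.

\bibitem{PS} G. P\'olya and I. J. Schoenberg, Remarks on de la Vall\'ee Poussin means and convex conformal maps of the circle, Pacific J. Math.\ 8 (1958), 295--334.

\bibitem{RS} St.\ Ruscheweyh and T. Sheil-Small, Hadamard products of schlicht functions and the P\'olya--Schoenberg conjecture, Comment.\ Math.\ Helv.\ 48 (1973), 119--135.

\bibitem{Sat80} K. Sato, Class $L$ of multivariate distributions and its subclasses, J. Multivariate Anal.\ 10 (1980), 207--232.

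\bibitem{Sat} K. Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{Win} A. Wintner, On the shape of the angular case of Cauchy's distribution curves, Ann.\ Math.\ Statist.\ 18 (1947), 589--593.

\bibitem{Yam} M. Yamazato, Unimodality of infinitely divisible distribution functions of class $L$, Ann.\ Probab.\ 6 (1978), 523--531.

\end{thebibliography}

\end{document}
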